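\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Question}{{\em Question}}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mg}{\mathcal{M}_g}
\newcommand{\mgone}{\mathcal{M}_{g,1}}
\newcommand{\mgbar}{\overline{\mathcal{M}}_g}
\newcommand{\mgonebar}{\overline{\mathcal{M}}_{g,1}}
\newcommand{\mgnbar}{\overline{\mathcal{M}}_{g,n}}

\title{Holomorphic Forms on Moduli of Curves \\ via Conformal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
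\thanks{{\em 2020 Mathematics Subject Classification}: 14H10, 14H60, 14D21, 57K20}

\begin{document}

\begin{abstract}
For every $r\geq 3$ such that curves of genus $g$ admit $r$-spin
structures, we construct a nonzero holomorphic form of degree
$(g-1)(r-2)/r$ on the moduli space of stable curves, with coefficients in
a unitary local system. In every genus $g\geq 4$, our forms exhibit
the bundles of $(g-3)$-forms and of $(g-2)$-forms on $\mg$ as quotients
of flat unitary bundles. The construction restricts rank two theta
functions to spaces of extensions of line bundles.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic forms are among the oldest birational invariants, and on a
moduli space they tend to have a modular origin. The model case is that
of Siegel modular varieties of genus $g\geq 2$. By a theorem of
Weissauer \cite{Wei}, holomorphic forms on them can occur only in the
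degrees $0,\ g,\ 2g-1,\ 3g-3,\ldots$, and those of low degree come
from theta series.

The present paper concerns the moduli spaces $\mgnbar$ of stable curves
and their coverings. The Hodge numbers of a covering, such as the
moduli space of spin curves, are Hodge numbers of $\mgnbar$ with
coefficients in a permutation representation. It is therefore natural
to allow all unitary local systems as coefficients. We work over the
complex numbers and treat moduli spaces as stacks.

Most of what is known here concerns forms of bounded degree. Using the
induction of \cite{AC}, Gilberto Bini and Claudio Fontanari proved in
\cite{BF} that $h^{p,0}(\mgnbar)=0$ for $0<p<11$. Further degrees were
treated in \cite{Fon}, and holomorphic forms of degree at most $18$ are
now classified \cite{CLPW}. Holomorphic $1$-forms on the open moduli
space, and on its spin and Prym coverings, are studied in \cite{FPT} and
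\cite{FNPT}. As for existence in arbitrary genus, the classical source
is pull-back along the Torelli and Prym maps, which gives nothing below
degree $g-1$.

We show that there is a whole series of forms below that degree. For
each divisor $r\geq 3$ of $2g-2$ we construct on $\mgbar$ a nonzero
holomorphic form of degree
$$
p=\frac{(g-1)(r-2)}{r}
$$
with unitary coefficients. The coefficients are built from the
$SU(2)$ quantum representation of level $r-2$ and from theta functions
of order $2r$. For $r=g-1$ and $r=2g-2$ the degrees are $g-3$ and $g-2$,
and the components of our form span the bundle of $p$-forms at every
point of $\mg$. We obtain no new information on trivial coefficients,
and we do not prove that our list of degrees is complete.

The number $p$ is the degree of Witten's $r$-spin class, and this is
where the idea comes from. Witten \cite{Wit} derived his class from the
topological twist \cite{EY} of the supersymmetric coset model
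$SU(2)/U(1)$ \cite{KS}. Our form is an algebro-geometric version of the
chiral correlator of $p$ supercurrents in that model, although no
physics is used in the proofs. The study of rank two theta functions
through their restrictions to extension spaces is due to Bertram
\cite{Ber}.

In Section~\ref{statements} we state the results and recall what we need
about conformal blocks. In Section~\ref{construction} we define the local
system and the form, and prove that the latter is not zero. In
Section~\ref{boundary} we show that it has no poles along the boundary.
Section~\ref{generation} contains the proof of global generation, some
consequences and two questions.

\section{$(p,0)$ Hodge Numbers with Unitary Coefficients}\label{statements}

Let $\W$ be a unitary local system of finite rank on
$\mathcal M_{g,n}$, with finite monodromy around the boundary. Near a
stable curve, the substitution $q_i=u_i^N$ in the smoothing parameters of
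the nodes makes $\W$ constant for suitable $N$. A holomorphic $\W$-valued
$p$-form on $\mathcal M_{g,n}$ is said to be \emph{holomorphic on}
$\mgnbar$ if it extends holomorphically in these coordinates. By
Hartogs' theorem, it is enough to check this at general points of the
boundary divisors. We write $h^{p,0}(\mgnbar,\W)$ for the dimension of
the space of such forms.

There is a smooth projective variety, generically finite over $\mgnbar$,
to which $\W$ extends. Hence Hodge theory applies: a form as above is
closed, and if it is nonzero, so is its class in the cohomology of any
dense Zariski open set (see \cite{Tim}). Our results are the following.

\begin{Theorem}\label{main}
Let $g\geq 3$, let $r\geq 3$ divide $2g-2$, and put $p=(g-1)(r-2)/r$.
There is a unitary local system $\W_r$ of finite rank on $\mg$, with
finite monodromy around the boundary, such that
$$
h^{p,0}(\mgbar,\W_r)\neq 0.
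$$
\end{Theorem}

\begin{Theorem}\label{generate}
Suppose moreover that $r=g-1$ or $r=2g-2$, so that $p=g-3$ or $p=g-2$.
Then there is a $\W_r$-valued holomorphic $p$-form on $\mgbar$ for which
the associated map
$$
\W_r^{\vee}\otimes\cO_{\mg}\longrightarrow\Omega^p_{\mg}
$$
is surjective at every point of $\mg$.
\end{Theorem}

For the rest of the paper we set
\begin{equation}\label{numbers}
k=r-2,\qquad d=\frac{2g-2}{r}=2a-\varepsilon,\qquad
p=g-1-d=\frac{kd}{2},
\end{equation}
with $a$ an integer and $\varepsilon\in\{0,1\}$. Note that $k$ is even if
$\varepsilon=1$.

For a family of nodal curves $\pi:\mathcal C\to B$ with a section $y$, we
denote by $\omega$ the relative dualizing sheaf, by $D(M)=\det R\pi_*M$
the determinant of cohomology and by $\langle\,,\rangle$ the Deligne
pairing. We put $\lambda=D(\cO)$ and $\psi=y^*\omega$, and $\delta$ is the
total boundary divisor. Line bundles on the base are written additively,
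and we allow rational coefficients. We fix smooth metrics on $\lambda$
and $\psi$ over $\mgonebar$, hence on
$$
\Lambda=\frac{3k}{2r}\,\lambda+\frac{\varepsilon k}{4}\,\psi .
$$

Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$, and write
$e_m=e\otimes t^m$. For $0\leq j\leq k$, let
$H_j=\bigoplus_{n\geq0}H_j(n)$ be the integrable
$\widehat{\mathfrak{sl}}_2$-module of level $k$ whose degree zero part is
$\Sym^j\mathbb C^2$, and let $\mathbf 1\in H_0$ be the vacuum. By
\emph{weight} we mean eigenvalue of $h$. Clearly
\begin{equation}\label{weights}
\textrm{the weights of $H_j(n)$ lie in $[-j-2n,\ j+2n]$.}
\end{equation}
The conformal weight of $H_j$ is $w_j=j(j+2)/4r$. Let $v$ be the highest
weight vector of $H_{\varepsilon k}$. By integrability,
\begin{equation}\label{integrable}
e_mv=0\qquad\textrm{for } m\geq-\varepsilon .
\end{equation}

Let $\cV$ be the vector bundle of conformal blocks on $\mgonebar$
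attached to $H_{\varepsilon k}$. Its elements are linear forms on
$H_{\varepsilon k}$. By propagation of vacua, they can also be evaluated
on vectors of $H_0$ placed at further points. We use three known facts.

\smallskip

(A) \emph{Conformal blocks are theta functions} (\cite{BL}, \cite{Pau};
see \cite{BeF} for families of nodal curves). Let $E$ be a rank two bundle
on $\mathcal C$ with trivialized determinant and let $\ell\subset E_y$ be a
line. A section $s$ of $\cV$ defines, functorially, a section $s(E,\ell)$
of
$$
\cL(E,\ell)=k\bigl(2\lambda-D(E)\bigr)+\varepsilon k\,(E_y/\ell).
$$
On a fixed smooth curve, every functorial section of $\cL$ arises in this
way. Suppose that $E$ is obtained from the trivial bundle by loops
$\gamma_i$ at distinct smooth points other than $y$, and that
$\ell=\ker e$. Then $\cL(E,\ell)$ is dual to the line spanned by
$v\otimes\bigotimes_i\gamma_i\mathbf 1$, and $s(E,\ell)$ is the restriction
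of $s$ to that line.

\smallskip

(B) \emph{Unitarity.} Over $\mgone$ the bundle $\cV$ has a flat
projective connection \cite{TUY}. Its monodromy is the $SU(2)$ quantum
representation of level $k$ \cite{AU}, which is projectively unitary
\cite{BHMV}.

\smallskip

(C) \emph{Sewing} (\cite{TUY}, \S 6). Let $C_0$ be a general point of a
boundary divisor $\Delta$, and let $P_1,P_2$ be the points of its
normalization over the node. Let $C_q$ be the plumbing family
$\zeta_1\zeta_2=q$, where $\zeta_i$ is a coordinate at $P_i$. Over the
$q$-disc, $\cV$ has a frame made of sections
\begin{equation}\label{sewing}
s=\sum_{n\geq0}q^n\,\tilde s(\ \cdot\ \otimes\beta_n),\qquad
\beta_n\in H_j(n)\otimes H_j(n).
\end{equation}
Here $j$ depends on $s$, the form $\tilde s$ is a conformal block on the
normalization with $H_j$ placed at $P_1$ and $P_2$, and $\beta_n$ has
weight zero. The sections $q^{w_j}s$ form a projectively flat frame.
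Formula (\ref{sewing}) is compatible with propagation \cite{Gui}.
Finally, by \cite{MOP},
\begin{equation}\label{chern}
\det\cV=-\mathrm{rk}(\cV)\,\Lambda+\sum_\Delta b_\Delta\,\Delta
\end{equation}
in $\Pic(\mgonebar)\otimes\Q$, where $b_\Delta$ is the sum of the numbers
$w_j$ over the frame.

\smallskip

By (B), $\cV$ has a projectively flat Hermitian metric on $\mgone$, which
we may rescale by a positive function. We normalize it so that
(\ref{chern}) restricts to an isometry between $\det\cV$ and
$-\mathrm{rk}(\cV)\Lambda$ on $\mgone$.

\begin{Lemma}\label{metricV}
The curvature of $\cV$ is that of $-\Lambda$ times the identity. On a
plumbing disc, the Gram matrix of the frame $q^{w_j}s$ and its inverse are
bounded as $q\to0$.
\end{Lemma}

\proof The curvature is scalar, so it is determined by its trace. The
Gram matrix of a projectively flat frame is a scalar function times a
constant matrix. By (\ref{chern}), its determinant is bounded away from
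zero and infinity. \qed

\section{Extensions of Line Bundles and Higher Spin Structures}
\label{construction}

Let $\cP\to\mgone$ be the relative Picard variety of degree $a$, and let
$A$ be a Poincar\'e bundle. We put
$$
L=A^{2}(-\varepsilon y),
$$
a line bundle of degree $d$. Our form is the product of a symmetric
section of $(\omega L)^{\boxtimes p}$ and an alternating section of
$(\omega L^{-1})^{\boxtimes p}$.

The symmetric factor comes from the extensions
\begin{equation}\label{extension}
0\longrightarrow A^{-1}\longrightarrow E\longrightarrow A\longrightarrow0,
\qquad \ell=A^{-1}_y .
\end{equation}
For all of them $\cL(E,\ell)$ is the line bundle
$$
\cL_A=k\bigl(2\lambda-D(A)-D(A^{-1})\bigr)+\varepsilon k\,A_y .
$$
So a conformal block $s$ gives a polynomial $s(A)$ on $H^1(C,A^{-2})$ with
values in $\cL_A$. Scalar automorphisms of $A$ act on $H^1(C,A^{-2})$ with
exponent $-2$, and on $\cL_A$ with exponent $-2ka+\varepsilon k=-2p$.
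Hence $s(A)$ is homogeneous of degree $p$. By Serre duality, it is a
symmetric section of $(\omega A^2)^{\boxtimes p}$ on $C^p$.

We need an explicit formula for it. Write $A=\cO(\sum n_ly_l)$, with
distinct points $y_l\neq y$. Then $A^{-1}\oplus A$ is given by diagonal
loops at the $y_l$, which take the vacuum to extremal vectors
$v_l\in H_0$ of weight $-2kn_l$. The extension whose class is
$\sum c_i\,\mathrm{ev}_{x_i}$ is given by the further loops
$\exp(c_ie_{-1})$ at $x_1,\ldots,x_p$. Taking the coefficient of
$c_1\cdots c_p$ in (A), we get, up to a universal constant,
\begin{equation}\label{correlator}
s(A)(x_1,\ldots,x_p)=s\Bigl(v\otimes(e_{-1}\mathbf 1)^{\otimes p}\otimes
\bigotimes_l v_l\Bigr).
\end{equation}
The expansion of the right-hand side near $x_i=y$ is governed by the
vectors $e_mv$. By (\ref{integrable}), it vanishes there to order at least
$\varepsilon$. Therefore
$$
s(A)\in\Sym^pH^0(C,\omega L)\otimes\cL_A .
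$$

The alternating factor is a determinant. If $h^0(C,L)=0$, then
$h^0(C,\omega L^{-1})=p$ by (\ref{numbers}), and
$D(L)=\bigwedge^pH^0(C,\omega L^{-1})$. This gives a canonical nonzero
element
$$
\sigma(A)\in{\textstyle\bigwedge^p}H^0(C,\omega L^{-1})\otimes D(L)^{-1}.
$$
It extends to all of $\cP$, because the locus $h^0(C,L)>0$ has codimension
$g-d=p+1\geq2$. Its value at distinct points $x_1,\ldots,x_p$ is the
determinant of the complex $R\Gamma(C,L(x_1+\cdots+x_p))$, whose Euler
characteristic is zero.

Let $\cN=\cL_A-D(L)$, and let $\cT$ be the direct image of $\cN$ on
$\mgone$. Since $\pi_*\omega^2$ is the pull-back of $\Omega^1_{\mg}$, the
pointwise product on $C^p$
\begin{equation}\label{form}
\Phi(s)(A)=s(A)\,\sigma(A)\ \in\
{\textstyle\bigwedge^p}H^0(C,\omega^2)\otimes\cN_A
\end{equation}
defines a holomorphic $p$-form $\Phi$ on $\mgone$ with values in
$\Hom(\cV,\cT)$. Scalar automorphisms of $A$ act trivially on $\cN$, so
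nothing depends on the choice of the Poincar\'e bundle.

Next we show that $\Hom(\cV,\cT)$ is flat. Consider the $\Q$-line bundle of
degree zero
$$
\xi=\bigl(L^{r}\omega^{-1}\bigr)^{1/2r},
$$
which measures how far $L$ is from being an $r$-spin structure.

\begin{Lemma}\label{class}
For every family of nodal curves with smooth general fiber and every
line bundle $A$ of relative degree $a$, there is a functorial isomorphism
of $\Q$-line bundles
$$
\cN\cong-r\langle\xi,\xi\rangle+\frac12\lambda-\Lambda-\frac1{4r}\delta .
$$
\end{Lemma}

\proof We use the functorial isomorphisms of Deligne and Mumford
\cite{Del}:
$$
D(M)\cong\lambda+\tfrac12\langle M,M\omega^{-1}\rangle,\qquad
\langle\omega,\omega\rangle\cong12\lambda-\delta,\qquad
\langle\cO(y),\cO(y)\rangle\cong-\psi .
$$
They give
$$
\cL_A\cong-k\langle A,A\rangle+\varepsilon kA_y\cong
-\frac k4\langle L,L\rangle-\frac{\varepsilon k}{4}\psi .
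$$
Since $k+2=r$, we obtain
\begin{eqnarray*}
\cN&\cong&-\frac r4\langle L,L\rangle+\frac12\langle L,\omega\rangle
-\lambda-\frac{\varepsilon k}4\psi\\
&\cong&-r\langle\xi,\xi\rangle+\frac{12\lambda-\delta}{4r}-\lambda
-\frac{\varepsilon k}4\psi .
\end{eqnarray*}
It remains to note that $3/r-1=1/2-3k/2r$. \qed

\smallskip

On the Jacobian, $M\mapsto-\langle M,M\rangle$ is the symmetric line
bundle $\cO(2\Theta)$, rigidified at the origin. The N\'eron height pairing
gives it a canonical metric with translation invariant curvature
\cite{MB}. Through Lemma~\ref{class}, this metric and those chosen on
$\lambda$ and $\psi$ define a metric $|\cdot|$ on $\cN$.

\begin{Proposition}\label{flat}
The bundle $\Hom(\cV,\cT)$ underlies a unitary local system $\W$ on
$\mgone$, with finite monodromy around the boundary.
\end{Proposition}

\proof Locally on $\mgone$, choose as origin of $\cP$ a section for which
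$L$ is an $r$-spin structure. By Lemma~\ref{class}, $\cN$ differs on each
fiber from $\cO(2r\Theta)$ by a torsion line bundle. After moving the
origin by a torsion point, the two agree. Choose also a symplectic
homology basis, with period matrix $\tau$ and normalized differentials
$\omega_1,\ldots,\omega_g$. Then the twist of $\cT$ by $\Lambda$ has the
local frame
$$
\vartheta_m=\sum_{n\equiv m\ (2r)}
\exp\Bigl(\frac{\pi i}{2r}\,{}^tn\tau n+2\pi i\,{}^tnz\Bigr)\,
(\omega_1\wedge\cdots\wedge\omega_g)^{1/2},\qquad
m\in(\mathbb Z/2r)^g .
$$
By the theta transformation law \cite{Igu}, the frames arising from
different choices differ by constant matrices in a fixed finite unitary
group. We give $\cT$ the metric $\|\cdot\|$ for which they are orthonormal.
Its curvature is that of $-\Lambda$ times the identity, so
$\Hom(\cV,\cT)$ is flat by Lemma~\ref{metricV}.

The projective monodromy of $\cT$ is finite, and that of $\cV$ is finite
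around the boundary by (C). Moreover, a power of $\det\Hom(\cV,\cT)$ is
isometrically trivial by construction. The last assertion follows. \qed

\smallskip

In order to see that $\Phi\neq0$, we need enough theta functions.

\begin{Lemma}\label{raynaud}
Let $E'$ be a semistable bundle of rank two and degree $-\varepsilon$ on a
smooth curve. There is a bundle $F$ of rank $1+\varepsilon$ such that
$E'\otimes F$ has no cohomology.
\end{Lemma}

\proof For $\varepsilon=0$ this is a theorem of Raynaud \cite{Ray}. The case
$\varepsilon=1$ is also well known, and can be deduced as follows. The
bundle $E'$ is a subsheaf of a semistable bundle of degree zero, so
$H^0(E'\otimes M)=0$ for general $M$ of degree $g-1$. By duality, for
general $N$ of degree $g$ we have $H^1(E'\otimes N)=0$, and $E'\otimes N$
has a unique section $u_N$ up to scalars. The line subbundle of $E'$
determined by $u_N$ moves with $N$, for otherwise it would have
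non-negative degree. Hence $u_{N_1}\wedge u_{N_2}\neq0$ for general $N_1$
and $N_2$. Put $M=\omega\otimes(\det E')^{-1}\otimes N_1^{-1}$, and let $F$
be an extension of $N_2$ by $M$ whose class does not annihilate
$u_{N_1}\wedge u_{N_2}$. The coboundary
$H^0(E'\otimes N_2)\to H^1(E'\otimes M)$ is then an isomorphism. \qed

\smallskip

Given $(E,\ell)$, put $E'=E$ if $\varepsilon=0$ and
$E'=\ker(E\to E_y/\ell)$ if $\varepsilon=1$. Fix the curve and a bundle $F$
of the rank and degree occurring in Lemma~\ref{raynaud}. The determinant
$\theta_F$ of $R\Gamma(E'\otimes F)$ is a functorial section of
$-(1+\varepsilon)D(E')$, up to a constant line \cite{DN}. Likewise
$\cL(E,\ell)$ is $-kD(E')$, up to a constant line. By (A), any homogeneous
polynomial of degree $k/(1+\varepsilon)$ in the sections $\theta_F$ is
therefore an element of $\cV$.

\begin{Proposition}\label{nonzero}
The form $\Phi$ is not zero.
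\end{Proposition}

\proof Choose $A$ with $h^0(C,L)=0$. For $E$ as in (\ref{extension}), the
bundle $E'$ is an extension of $A(-\varepsilon y)$ by $A^{-1}$, and every
class in $H^1(C,L^{-1})$ occurs. If $E'$ is not semistable, its class lies
in the span of an effective divisor of degree less than $d/2$ \cite{LN}.
Since $h^1(C,L^{-1})=g-1+d$, the general $E'$ is semistable.
By Lemma~\ref{raynaud}, a power $s$ of some $\theta_F$ satisfies
$s(A)\neq0$. Thus (\ref{form}) is a product of two nonzero sections on the
irreducible variety $C^p$. \qed

\section{Calculation of Boundary Exponents}\label{boundary}

In this section we prove that $\Phi$ is holomorphic on $\mgonebar$. Fix a
plumbing disc as in (C). We allow base changes $q=u^N$, and normalize
orders of vanishing so that $q$ has order one. A \emph{test bundle} is a
line bundle of degree $a$ on a semistable model of such a base change.
We first reduce the problem to test bundles.

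\begin{Lemma}\label{test}
There are finitely many test bundles $A_i$ and a constant $c$ such that
$\|t\|^2\leq c\sum_i|t(A_i)|^2$ for all small $q\neq0$ and all $t$ in the
fiber of $\cT$ at $C_q$.
\end{Lemma}

\proof Choose a homology basis adapted to the degeneration. For a general
fixed $z\in\mathbb C^g$, the series $\vartheta_0(z)$ has a nonzero limit as
$q\to0$. The point $z$ defines a test bundle at which the pointwise norm of
$\vartheta_0$ is bounded below, since $(\mathrm{Im}\,\tau)^{-1}$ is bounded.
Let the $A_i$ be its translates by the points of order dividing $2r$.

The Hermitian form $\sum_i|t(A_i)|^2$ is invariant under the finite theta
group, which acts irreducibly on the fiber of $\cT$. So it is a multiple of
$\|t\|^2$. Evaluating on $\vartheta_0$, we see that the multiple is bounded
below. \qed

\smallskip

Let $A$ be a test bundle. Choose a vertical $\Q$-divisor $V$ such that
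$\xi(V)$ has degree zero on every component of the central fiber, and put
$b=-V^2$, with our normalization of orders. The canonical metric is
bounded above and below on a generator of $\langle\xi(V),\xi(V)\rangle$
(see \cite{HdJ}). Hence a generator of $\langle\xi,\xi\rangle$ has norm
comparable to $|q|^{b}$. By Lemma~\ref{class}, a generator of $\cN_A$ has
norm comparable to $|q|^{1/4r-rb}$.

Now let $s$ be one of the sections (\ref{sewing}), and let
$x_1,\ldots,x_p$ be general points of prescribed components of $C_0$.
Let $o$ be the order of vanishing of $\Phi(s)(A)(x_1,\ldots,x_p)$ as a
section of $\cN_A$. Since $w_j+1/4r=(j+1)^2/4r$, the norm of
$\Phi(q^{w_j}s)(A)(x_1,\ldots,x_p)$ is comparable to $|q|^\rho$, where
\begin{equation}\label{exponent}
\rho=o+\frac{(j+1)^2}{4r}-rb .
\end{equation}
Evaluations at general points span the dual of $H^0(C_0,\omega^2)$. Hence,
if $\rho\geq0$ for all choices of components, then $\Phi(q^{w_j}s)(A)$ is
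bounded. After division by a holomorphic section of $\cN_A$ of norm
comparable to one, it then has a limit in $\bigwedge^pH^0(C_0,\omega^2)$.

\begin{Proposition}\label{estimate}
We always have $\rho\geq0$. Moreover, the limit vanishes, as a section of
$\omega^2$ in the variable $x_1$, at the node of $C_0$.
\end{Proposition}

\proof The statement depends only on the restriction of $A$ to the
punctured disc, so we are free to choose its extension. A line bundle on
the stable model can be written as $\cO(\sum n_ly_l)$, where the sections
$y_l$ meet $C_0$ at distinct smooth points other than $y$. We shall use
(\ref{correlator}) to estimate $s(A)$. For $\sigma(A)$, we use that the
determinant of a matrix of corank $m$ at a point lies in the $m$-th power of
the maximal ideal.

\smallskip

\emph{Suppose first that $C_0$ is irreducible.} If $A$ extends to the stable
model, then $b=0$ and $o\geq0$, so $\rho>0$. Otherwise we can write
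$$
A=\cO\Bigl(-x+\sum n_ly_l\Bigr),
$$
where the $y_l$ are as above and the section $x$ tends to the node. Indeed,
after base change such sections represent all the non-trivial elements of the
component group of the Jacobian.

Let $(q_1,q_2)$ be the coordinates $(\zeta_1,\zeta_2)$ of $x$, so that
$q_1q_2=q$. Let $t$ and $1-t$ be their orders. We may assume
$0<t\leq1/2$. Marking $x$ gives a nodal family over the
$(q_1,q_2)$-bidisc, whose central fiber has a rational bridge containing
$x$. We extend $A$ on this model. Then $\xi$ has degree $-1$ on the bridge,
whose self-intersection is $-1/t-1/(1-t)$. Therefore
$$
b=t(1-t).
$$

In (\ref{correlator}), the vector placed at $x$ is $e_{-1}^k\mathbf 1$, of
weight $2k$ and conformal weight $k$. In the coordinate of the bridge, it
acts on the first factor of $\beta_n$ through the vertex operator
$q_1^kY(e_{-1}^k\mathbf 1,q_1)$. The component of this operator from
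$H_j(n)$ to $H_j(n')$ is a constant map times $q_1^{n'-n}$. So
(\ref{sewing}) gives
\begin{equation}\label{double}
s(A)(x_1,\ldots,x_p)=\sum_{n',n\geq0}q_1^{n'}q_2^{n}\,
\tilde s(\cdots\otimes\beta_{n',n}),
\end{equation}
where $\beta_{n',n}\in H_j(n')\otimes H_j(n)$ has weight $2k$. By
(\ref{weights}), it is zero unless $n'+n\geq k-j$. Thus (\ref{double}) lies
in the ideal $(q_1,q_2)^{k-j}$.

On the other hand, $L(x_1+\cdots+x_p)$ has degree $-2$ on the bridge, so its
$H^1$ on the central fiber is not zero. Hence
$\sigma(A)(x_1,\ldots,x_p)$ lies in $(q_1,q_2)$. Altogether
$o\geq(k-j+1)t=(r-j-1)t$, and (\ref{exponent}) yields
$$
\rho\geq(r-j-1)t+\frac{(j+1)^2}{4r}-rt(1-t)
=r\Bigl(t-\frac{j+1}{2r}\Bigr)^2\geq0 .
$$

The limit can be nonzero only if $t=(j+1)/2r$, which is less than $1/2$. In
that case it is proportional to the product of the coefficient of
$q_1^{k-j}$ in (\ref{double}) and the coefficient of $q_1$ in $\sigma(A)$.
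By (\ref{weights}), the second factor of $\beta_{k-j,0}$ is a highest weight
vector. It is killed by all $e_m$ with $m\geq0$, so the first coefficient
is a regular differential at $x_1=P_2$. The second coefficient is computed
on the line $q_2=0$, where $\sigma(A)$ is a section of $\omega L^{-1}$ on a
curve with a node at $P_2$. So it has at most a simple pole at $x_1=P_2$.
The product has no double pole there, which means that it vanishes at the
node as a section of $\omega^2$.

\smallskip

\emph{Suppose now that $C_0=C_1\cup C_2$ is reducible}, with $C_1$ of genus
$g_1$ and $y\in C_2$. After twisting by a vertical divisor, $A$ is a line
bundle on the stable model, and its degree $a_1$ on $C_1$ can be
prescribed arbitrarily. We choose it so that
$$
m=2ra_1-(2g_1-1)
$$
satisfies $|m|\leq r$. The degree of $\xi$ on $C_1$ is $m/2r$, hence
$b=m^2/4r^2$ and
$$
\rho=o+\frac{(j+1)^2-m^2}{4r}.
$$

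Suppose that $p_1$ of the points $x_i$ lie on $C_1$. The vectors placed on
$C_1$ in (\ref{correlator}) have total weight $\mu=2p_1-2ka_1$. Since
$\tilde s$ is invariant under $h$ on each component, (\ref{weights}) shows
that $s(A)$ has order at least $\max\{0,(|\mu|-j)/2\}$.

Put $M=L(x_1+\cdots+x_p)$ and
$$
\nu=2\chi(M|_{C_1})-1=4a_1+2p_1-(2g_1-1).
$$
We have $h^0(C_0,M)\geq\chi(M|_{C_1})-1$ and
$h^0(C_0,M)=h^1(C_0,M)\geq-\chi(M|_{C_1})$. So $\sigma(A)$ has order at
least $(|\nu|-1)/2$. Since $\nu-\mu=m$, it follows that
$$
o\geq\max\Bigl\{0,\frac{|m|-j-1}{2}\Bigr\}.
$$

If $|m|<j+1$, then $\rho>0$. If $|m|>j+1$, then $|m|+j+1<2r$ gives
$$
\rho\geq(|m|-j-1)\Bigl(\frac12-\frac{|m|+j+1}{4r}\Bigr)>0 .
$$
If $|m|=j+1$, then $\rho=o\geq0$. Equality forces $|\mu|\leq j$ and
$|\nu|=1$, so that $\nu$ is the sign of $m$. This determines $p_1$.
Therefore, for fixed $x_2,\ldots,x_p$, the limit vanishes identically in
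$x_1$ on at least one of the two components. In particular, it vanishes at
the node. \qed

\medskip

\noindent\emph{Proof of Theorem~\ref{main}.} Near a general point of a
boundary divisor, $\pi_*\omega^2$ is the pull-back of the logarithmic
cotangent bundle of $\mgbar$. Evaluation at the node is the residue, that
is, the coefficient of $dq/q$. Write $\Phi$ in a logarithmic frame. By
Lemma~\ref{metricV}, Lemma~\ref{test} and Proposition~\ref{estimate}, all
its coefficients are bounded in the flat metric of $\W$ along plumbing
discs, and those of the terms containing $dq/q$ tend to zero. These discs
fill a neighbourhood of the point. After the substitution $q=u^N$, the
coefficients are thus holomorphic, and those of $du/u$ are divisible by
$u$. Hence $\Phi$ is holomorphic on $\mgonebar$, and in particular it is
closed.

By construction, the contraction of $\Phi$ with a vector tangent to a
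fiber of $\mgone\to\mg$ is zero. As $d\Phi=0$, the restriction of $\Phi$ to
the fiber over $[C]$ is a flat section of
$\W\otimes\bigwedge^pH^0(C,\omega^2)$. So $\Phi$ takes values in the
invariants of the normal subgroup $\pi_1(C)$ of $\pi_1(\mgone)$. These
invariants are the pull-back of a unitary local system $\W_r$ on $\mg$, and
$\Phi$ descends to a $\W_r$-valued form $\Phi_r$. The map
$\mgonebar\to\mgbar$ has local sections, so $\W_r$ has finite monodromy around
the boundary and $\Phi_r$ is holomorphic on $\mgbar$. It is nonzero by
Proposition~\ref{nonzero}. \qed

\section{Global Generation and Some Consequences}\label{generation}

\noindent\emph{Proof of Theorem~\ref{generate}.} Here $d=2$ or $d=1$, and in
both cases $p=k/(1+\varepsilon)$. Let $(C,y)$ be any smooth pointed curve.
We have to show that the elements (\ref{form}) span
$\bigwedge^pH^0(C,\omega^2)$.

Let $Z=z_1+\cdots+z_n$ be a general effective divisor of degree
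$$
n=2g-2+d=3g-3-p .
$$
Then $L=\omega^{-1}(Z)$ is a general line bundle of degree $d$, so
$h^0(C,L)=0$. Choose $A$ with $L=A^2(-\varepsilon y)$, and let
$\alpha\in H^0(C,\omega L)$ be a section with divisor $Z$.

Since $d\leq2$, every nonzero class in $H^1(C,L^{-1})$ gives a semistable
bundle $E'$. The sections $\theta_F$ restrict to linear forms on
$H^1(C,L^{-1})$, because their $p$-th powers have degree $p$. By
Lemma~\ref{raynaud}, these linear forms have no common zero except the
origin, so they span $H^0(C,\omega L)$. Hence there is a conformal block $s$
with $s(A)=\alpha^p$. Then $\Phi(s)(A)$ spans the line
$$
{\textstyle\bigwedge^p}\bigl(\alpha\cdot H^0(C,\omega L^{-1})\bigr)=
{\textstyle\bigwedge^p}H^0\bigl(C,\omega^2(-Z)\bigr).
$$
A volume form on $H^0(C,\omega^2)$ identifies its $p$-th exterior power with
the $n$-th exterior power of its dual. Our line then becomes the one spanned
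by $\mathrm{ev}_{z_1}\wedge\cdots\wedge\mathrm{ev}_{z_n}$. Evaluations at
points span the dual of $H^0(C,\omega^2)$, so these lines span the whole
exterior power as $Z$ varies. \qed

\medskip

We record two consequences. The first one is about the mapping class group
$\mathrm{Mod}_g$ and the quantum representations.

\begin{Corollary}
In the situation of Theorem~\ref{main}, we have
$H^p(\mathrm{Mod}_g,\W_r)\neq0$. Moreover, there is a finite \'etale covering
$Y$ of $\mgone$ on which the dual of the level $r-2$ quantum representation
in {\rm (B)} lifts to a unitary local system $\mathbb U$ such that
$H^p(Y,\mathbb U)$ contains a nonzero class of type $(p,0)$.
\end{Corollary}

\proof The class of $\Phi_r$ in $H^p(\mg,\W_r)$ is not zero. For the second
claim, take a covering on which the finite projective monodromy of $\cT$ is
trivial. There $\W$ is a direct sum of copies of one unitary local system
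$\mathbb U$, which is projectively isomorphic to $\cV^\vee$. Some component of
$\Phi$ is nonzero. \qed

\smallskip

For all but finitely many $r$, the quantum representations have infinite
image \cite{Fun}. In that case the coefficients of these classes cannot be
removed by passing to a further covering.

\begin{Corollary}
Let $g\geq4$ and $p=m(g-3)+n(g-2)$, with $m,n\geq0$. Put
$\W'=\W_{g-1}^{\otimes m}\otimes\W_{2g-2}^{\otimes n}$. Let $X$ be a smooth
variety and $f:X\to\mg$ a morphism whose image has dimension at least $p$.
Then
$$
f^*:H^p(\mg,\W')\longrightarrow H^p(X,f^*\W')
$$
is nonzero on classes of type $(p,0)$.
\end{Corollary}

\proof By Theorem~\ref{generate}, the components of the exterior product of
$m$ copies of $\Phi_{g-1}$ and $n$ copies of $\Phi_{2g-2}$ span
$\Omega^p_{\mg}$ everywhere. So the pull-back of this product to $X$ is not
zero. It extends holomorphically to a smooth projective model of a suitable
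generically finite covering of $X$. Hence its class is not zero. \qed

\bigskip

Two problems are left open. The first one asks for the analogue of
Weissauer's theorem, that is, for a converse to Theorem~\ref{main}.

\begin{Question}
{\rm Suppose that $0<p<g-1$ and $h^{p,0}(\mgbar,\W)\neq0$ for some unitary
local system $\W$. Must $g-1-p$ divide $2g-2$\,?}
\end{Question}

\begin{Question}
{\rm Is the class of the $(p,p)$-form $\Phi_r\wedge\overline{\Phi}_r$,
contracted with the flat metric, proportional to the push-forward to $\mgbar$
of Witten's $r$-spin class\,?}
\end{Question}

\begin{thebibliography}{99}

\bibitem{AU} J. E. Andersen, K. Ueno, \emph{Construction of the
Witten--Reshetikhin--Turaev TQFT from conformal field theory}, Invent. Math.
201 (2015).

\bibitem{AC} E. Arbarello, M. Cornalba, \emph{Calculating cohomology groups of
moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).

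\bibitem{BL} A. Beauville, Y. Laszlo, \emph{Conformal blocks and generalized
theta functions}, Comm. Math. Phys. 164 (1994).

\bibitem{BeF} P. Belkale, N. Fakhruddin, \emph{Triviality properties of
principal bundles on singular curves}, Algebr. Geom. 6 (2019).

\bibitem{Ber} A. Bertram, \emph{Moduli of rank-$2$ vector bundles, theta
divisors, and the geometry of curves in projective space}, J. Differential
Geom. 35 (1992).

\bibitem{BF} G. Bini, C. Fontanari, \emph{Moduli of curves and spin structures
via algebraic geometry}, arXiv:math/0410201.

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel,
\emph{Topological quantum field theories derived from the Kauffman bracket},
Topology 34 (1995).

\bibitem{CLPW} S. Canning, H. Larson, S. Payne, T. Willwacher,
\emph{FA-modules of holomorphic forms on $\mgnbar$}, arXiv:2509.08774.

\bibitem{Del} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp.
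Math. 67 (1987).

\bibitem{DN} J.-M. Drezet, M. S. Narasimhan, \emph{Groupe de Picard des
vari\'et\'es de modules de fibr\'es semi-stables sur les courbes
alg\'ebriques}, Invent. Math. 97 (1989).

\bibitem{EY} T. Eguchi, S.-K. Yang, \emph{$N=2$ superconformal models as
topological field theories}, Modern Phys. Lett. A 5 (1990).

\bibitem{FNPT} F. F. Favale, J. C. Naranjo, G. P. Pirola, S. Torelli,
\emph{Holomorphic $1$-forms on some coverings of the moduli space of curves},
arXiv:2210.07125.

\bibitem{FPT} F. F. Favale, G. P. Pirola, S. Torelli, \emph{Holomorphic
$1$-forms on the moduli space of curves}, arXiv:2009.10490.

\bibitem{Fon} C. Fontanari, \emph{Holomorphic differential forms on moduli
spaces of stable curves}, arXiv:2306.06978.

\bibitem{Fun} L. Funar, \emph{On the TQFT representations of the mapping class
groups}, Pacific J. Math. 188 (1999).

\bibitem{Gui} B. Gui, \emph{Sewing and propagation of conformal blocks}, New
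York J. Math. 30 (2024).

\bibitem{HdJ} D. Holmes, R. de Jong, \emph{Asymptotics of the N\'eron height
pairing}, Math. Res. Lett. 22 (2015).

\bibitem{Igu} J. Igusa, \emph{Theta Functions}, Springer, 1972.

\bibitem{KS} Y. Kazama, H. Suzuki, \emph{New $N=2$ superconformal field
theories and superstring compactification}, Nuclear Phys. B 321 (1989).

\bibitem{LN} H. Lange, M. S. Narasimhan, \emph{Maximal subbundles of rank two
vector bundles on curves}, Math. Ann. 266 (1983).

\bibitem{MOP} A. Marian, D. Oprea, R. Pandharipande, \emph{The first Chern
class of the Verlinde bundles}, Proc. Sympos. Pure Math. 90 (2015).

\bibitem{MB} L. Moret-Bailly, \emph{M\'etriques permises}, Ast\'erisque 127
(1985).

\bibitem{Pau} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et
blocs conformes}, Duke Math. J. 84 (1996).

\bibitem{Ray} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une
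courbe}, Bull. Soc. Math. France 110 (1982).

\bibitem{Tim} K. Timmerscheidt, \emph{Mixed Hodge theory for unitary local
systems}, J. Reine Angew. Math. 379 (1987).

\bibitem{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, \emph{Conformal field theory on
universal family of stable curves with gauge symmetries}, Adv. Stud. Pure
Math. 19 (1989).

\bibitem{Wei} R. Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen
Gewichtes}, J. Reine Angew. Math. 343 (1983).

\bibitem{Wit} E. Witten, \emph{The $N$ matrix model and gauged WZW models},
Nuclear Phys. B 371 (1992).

\end{thebibliography}

\end{document}
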